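\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\udeg}{udeg}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Degree of unirationality]{On the degree of unirationality\\
of Fermat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

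\begin{abstract}
Shioda and Katsura showed that the Fermat surface of degree $d\ge4$ in
characteristic $p$ is unirational exactly when $d$ divides $p^\nu+1$
for some $\nu$. The known parametrization has inseparable degree
$p^\nu$, which can be exponentially large in $d$. We prove that this
inseparable degree is the least possible for almost all such $d$ prime
to $6$. Consequently, in each characteristic there are infinitely many
unirational Fermat surfaces all of whose parametrizations have degree
at least exponential in $d$. We also determine the $p$-exponent of the
Brauer group of every unirational Fermat surface. It divides the degree
of every parametrization.
\end{abstract}

\maketitle

\section{Introduction}
By a classical theorem of Castelnuovo, a unirational complex surface is
rational. Zariski \cite{Zar58} showed that this fails in characteristic
$p$ once inseparable parametrizations are allowed. The best known
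examples are among the Fermat surfaces
$$X_d:\qquad x_0^d+x_1^d+x_2^d+x_3^d=0\qquad(d\ge4,\ p\nmid d).$$
Shioda \cite{Shi74} proved that $X_d$ is unirational if
$$p^\nu\equiv-1\pmod d$$
for some $\nu\ge1$, and Shioda and Katsura \cite{SK79} proved the
converse. Write $\nu(d)$ for the least such $\nu$.

Shioda's construction covers $X_d$ by the Hermitian surface of degree
$p^{\nu(d)}+1$ and then extracts a $p^{\nu(d)}$-th root. Since $\nu(d)$
can be proportional to $d$, this may take exponentially large degree.
Is there a more economical parametrization? In other words, how large
is the \emph{degree of unirationality} $\udeg(X_d)$, the least degree
of a dominant rational map $\P^2\dashrightarrow X_d$? Surfaces for
which degree $p$ suffices have received much attention (see for example
\cite{KS17}), but for fixed $p$ we know of no earlier lower bound on
$\udeg(X_d)$ which grows faster than linearly in $d$.

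The closest earlier work concerns the absence of rational curves.
Following Voloch \cite{Vol85}, Koymans and Pagano \cite{KP18} used
arguments of $abc$ type to exclude non-trivial points of $X_d$ over
$\F_p(t)$. They assume that $d$ divides no number $a+bp^n$ with $a$ and
$b$ small and positive, a hypothesis which always fails when $X_d$ is
unirational. Church \cite{Chu25} used a descent along partial Frobenius
maps to show that certain supersingular surfaces are not unirational.

Here we bound the degrees of parametrizations on surfaces which do have
them. Our results, valid in every characteristic $p$, are:
\begin{enumerate}
\item Among the $d$ prime to $6$ for which $X_d$ is unirational, all
  but a subset of relative density zero have the following property.
  The least inseparable degree of a parametrization of $X_d$ is exactly
  $p^{\nu(d)}$, and
  $$p^{\nu(d)}\le\udeg(X_d)\le p^{4\nu(d)}.$$
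  (Theorem~\ref{thm:main} and Proposition~\ref{prop:density}.)
\item For the same $d$, every rational curve on $X_d$ other than a line
  has degree at least $p^{\nu(d)}/d$. (Theorem~\ref{thm:main}.)
\item There is an explicit infinite set of $d$ for which
  $p^{cd}\le\udeg(X_d)\le p^{2d}$, where $c>0$ depends only on $p$.
  (Corollary~\ref{cor:exp}.)
\item For every unirational $X_d$, the $p$-part of the Brauer group has
  exponent $p^{\hgt(d)}$, where $\hgt(d)$ is an elementary invariant of
  multiplication by $p$ on $\Z/d\Z$. This exponent divides the degree
  of every parametrization. (Theorem~\ref{thm:Br} and
  Corollary~\ref{cor:div}.)
\item One always has $\hgt(d)\ll\sqrt d\,(\log d)^2$. This is sharp up
  to logarithms for the $d$ in (3), and for primes $d$ modulo which $p$
  is a primitive root. (Proposition~\ref{prop:ht}.)
\end{enumerate}

Thus the maximal order of $\udeg(X_d)$ is exponential in $d$. We do not
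prove (1) for every $d$. In particular, our proof does not cover primes
$d$ with $p$ as a primitive root. For those, (4) and (5) give a weaker
bound which is still superpolynomial.

Section~\ref{s:prelims} fixes notation and recalls Shioda's
construction. In Section~\ref{s:curves} we attach a power of $p$ to a
rational curve on $X_d$ and show that it satisfies a congruence modulo
$d$. Section~\ref{s:param} compares this power of $p$ with the
inseparable degree of a parametrization, and Section~\ref{s:main}
deduces (1)--(3). The Brauer group is treated in Section~\ref{s:Br},
and $\hgt(d)$ is estimated in Section~\ref{s:ht}.

\section{Preliminaries}\label{s:prelims}
\subsection{Notation and definitions}
Throughout, $p$ is a prime, $k$ is an algebraic closure of $\F_p$, and
$d\ge4$ is prime to $p$. We view $X_d$ as a surface over $k$. A
\emph{parametrization} of $X_d$ is a dominant rational map
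$\P^2\dashrightarrow X_d$. Its degree and inseparable degree are those
of the corresponding extension of function fields. When $X_d$ is
unirational, we write $p^{e(d)}$ for the least inseparable degree of a
parametrization. In this case $p$ has order $2\nu(d)$ modulo $d$.

Let $K=k(t)$. For a power $Q$ of $p$, $K^Q$ is the subfield of $Q$-th
powers. We identify the places of $K$ with the points $P$ of $\P^1$ and
write $\ord_P$ for the valuation at $P$. The degree of $f\in K^\times$
is its degree as a map $\P^1\to\P^1$, and is $0$ if $f$ is constant.
Since $p\nmid d$, we have $f\in K^p$ if and only if $f^d\in K^p$.

We write $D_j$ for the $j$-th Hasse derivative with respect to $t$, so
that $D_1f=f'$. If $Q>1$ is a power of $p$, then $D_j(f^Q)=0$ for
$0<j<Q$ and $D_Q(f^Q)=(f')^Q$.

The next lemma is due to Shioda \cite{Shi74}. We recall the proof in
order to keep track of degrees.

\begin{lemma}\label{lemma:Shioda}
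If $X_d$ is unirational, then $e(d)\le\nu(d)$ and
$\udeg(X_d)\le p^{4\nu(d)}$.
\end{lemma}

\begin{proof}
Let $q=p^{\nu(d)}$. Raising the coordinates to the power $(q+1)/d$
gives a separable map $X_{q+1}\to X_d$ of degree at most $q^3$.
Non-degenerate Hermitian forms of rank $4$ over $\F_{q^2}$ are all
equivalent, so $X_{q+1}$ has an affine model
$$x^q+x+y^qz+yz^q=0.$$
Adjoin $r=z^{1/q}$ to its function field and put $w=x+ry$. The equation
becomes $w^q+w=(r-r^{q^2})y$, so the new field is $k(r,w)$.
\end{proof}

We use the $abc$ theorem in a form which counts only tamely ramified
points.

\begin{lemma}\label{lemma:abc}
If $f\in K\setminus K^p$, then there are at least $\deg f+2$ points at
which $f$ takes one of the values $0,1,\infty$ with multiplicity prime
to $p$.
\end{lemma}

\begin{proof}
Let $n$ be the number of such points. A point of multiplicity $m$
contributes $m-1$ to the different of $f$ if $p\nmid m$, and at least
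$m$ otherwise. The Riemann-Hurwitz formula therefore gives
$2\deg f-2\ge3\deg f-n$.
\end{proof}

\section{Rational curves on Fermat surfaces}\label{s:curves}
This section follows the strategy of \cite{Vol85} and \cite{KP18}. The
congruence $a+bp^n\equiv0\pmod d$ in Proposition~\ref{prop:cong} is the
one which appears in \cite{KP18}. We need to know in addition which
power of $p$ occurs in it, and that $b$ may be taken prime to $p$, so we
give a complete argument. For Wronskians in characteristic $p$, see
\cite{GV87}.

\subsection{The order of a solution}\label{ss:order}
Let $x=(x_0:x_1:x_2:x_3)\in X_d(K)$ and put $u_i=x_i^d$. We call $x$ a
\emph{reduced solution} if it is not defined over $K^p$ and the $u_i$
span a $k$-vector space of dimension $3$. In that case no $u_i$ is
zero. After a linear fractional change of $t$, we may take the $x_i$ to
be polynomials of equal degree with no common zero. Let $\Delta$ be the
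common degree of the $u_i$.

For a power $Q$ of $p$, let $r(Q)$ be the dimension of the $K^Q$-span of
the $u_i$. This is a non-decreasing function of $Q$, with $r(1)=1$ and
$r(p)\ge2$. Also $r(Q)=3$ if $Q>\Delta$, because $1,t,\dots,t^{Q-1}$ are
linearly independent over $K^Q$. We define the \emph{order} of $x$ to be
the largest power $q$ of $p$ with $r(q)\le2$. Thus
\begin{equation}\label{eq:q-Delta}
q\le\Delta.
\end{equation}

Suppose that $q>1$, so that $r(q)=2$. Then the vectors
$a=(a_0,\dots,a_3)$ with entries in $K$ which satisfy
\begin{equation}\label{eq:relation}
\sum_ia_i^qu_i=0
\end{equation}
form a $K$-vector space $E$ of dimension $2$ containing
$\one=(1,1,1,1)$. Since $r(pq)=3$, the space $E$ has no basis with
entries in $K^p$. Choose a basis $\one,a$ of $E$ with $a_0=0$ and with
some entry of $a$ equal to $1$. Then $a'\neq0$. Moreover $a'\notin E$,
because $a'$ vanishes in the two normalized coordinates.

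\begin{lemma}\label{lemma:q-large}
If $d\ge8$, then every reduced solution has order $q>d/4$.
\end{lemma}

\begin{proof}
Put $Q=q$ if $q>1$ and $Q=2$ if $q=1$. Let $u=(u_0,\dots,u_3)$ and
consider the matrix with rows $u$, $u'$, $D_Qu$. Each row sums to zero,
so its four maximal minors agree up to sign. Let $\mathcal W$ be one of
them.

We claim that $\mathcal W\ne0$. If $q=1$, then $u_0,u_1,u_2$ are
linearly independent over $K^p$. Hence $p\ge3$, and $2\mathcal W$ is up
to sign their ordinary Wronskian, which is non-zero. If $q>1$, then $u$
and $u'$ are linearly independent over $K$, since $x$ is not defined
over $K^p$. Both are orthogonal to $(a_i^q)$. Applying $D_q$ to
\eqref{eq:relation} gives
$$\sum_ia_i^qD_qu_i=-\sum_i(a_i')^qu_i,$$
and this is non-zero because $a'\notin E$. So the three rows are
independent.

Now $\mathcal W$ is a polynomial of degree less than $3\Delta$. At a
point $P\in\A^1$, at most two of the $u_i$ vanish, and we may compute
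$\mathcal W$ from a minor which includes those columns. If
$m_i=\ord_Pu_i>0$, then $m_i\ge d$, and every entry in column $i$
vanishes to order at least $m_i-Q\ge m_i(1-Q/d)$. Summing over $P$, we
find
$$3\Delta>4\Delta(1-Q/d).$$
Thus $Q>d/4\ge2$. In particular $Q=q$.
\end{proof}

\begin{prop}\label{prop:cong}
Let $d\ge1280$ and let $q$ be the order of a reduced solution. Then
either $q\equiv1\pmod d$, or there are positive integers $a$ and $b$
such that
$$a+b\le8,\qquad p\nmid b,\qquad\text{and}\qquad a+bq\equiv0\pmod d.$$
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:q-large}, $q>320$. Let $(a_i)$ be the vector chosen
in Section~\ref{ss:order}.

Suppose first that two of the $a_i$ are equal. After renumbering and
subtracting a multiple of $\one$, we may assume that $a_0=a_1=0$. Then
$a_2a_3\ne0$ by \eqref{eq:relation}, and $\rho=a_3/a_2$ is not in
$K^p$. Putting $z=-u_0/u_1$, we have
\begin{equation}\label{eq:degenerate}
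u_2=-\rho^qu_3\qquad\text{and}\qquad u_1(1-z)=-u_3(1-\rho)^q.
\end{equation}
Here $z\notin K^p$, since otherwise all ratios $u_i/u_j$ would lie in
$K^p$. The divisors of $z$ and $\rho$ are divisible by $d$.

Let $\alpha(P)$ and $\beta(P)$ be the multiplicities with which $z$ and
$\rho$ take the value $1$ at $P$ (zero if the value is not taken).
Equation \eqref{eq:degenerate} gives $\alpha(P)\equiv q\beta(P)\pmod d$.
Let $N=\max(\deg z,\deg\rho)$. Whichever of $z$ and $\rho$ has degree
$N$ has at most $2N/d$ distinct zeros and poles. By
Lemma~\ref{lemma:abc}, it takes the value $1$ at more than $N(1-2/d)$
points. Since $\sum_P(\alpha+\beta)\le2N$, there is a point with
$0<\alpha+\beta<3$. The congruence forces $\alpha=\beta=1$ there, so
$q\equiv1\pmod d$.

From now on the $a_i$ are distinct. Put $A_i=a_i^q$ and
$\Pi_i=\prod_{j\ne i}(A_i-A_j)$. The solutions of
$\sum u_i=\sum A_iu_i=0$ are spanned by $(1/\Pi_i)$ and $(A_i/\Pi_i)$.
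Since $x$ is not defined over $K^p$, we may therefore write
$$u_i=c\,\frac{z-A_i}{\Pi_i}\qquad\text{with }c\in K^\times
\text{ and }z\in K\setminus K^p.$$
For $\{i,j,l,m\}=\{0,1,2,3\}$, define cross-ratios
$$y_{ijl}=\frac{a_l-a_j}{a_l-a_i}\qquad\text{and}\qquad
z_{ijl}=\frac{z-A_i}{z-A_j}\cdot\frac{A_l-A_j}{A_l-A_i}.$$
They satisfy $1-y_{ijl}=y_{lji}$, $1-z_{ijl}=z_{lji}$, and
\begin{equation}\label{eq:factor}
u_i/u_j=-z_{ijl}\,y_{ijm}^q.
\end{equation}
No $z_{ijl}$ lies in $K^p$. By our normalization of $(a_i)$, at least
one $y_{ijl}$ does not lie in $K^p$; call it $y$.

Let $\lambda$ be a cross-ratio of $a_0,\dots,a_3$, let
$\delta=\deg\lambda$, and let $S$ be the set of points where $\lambda$
is $0$, $1$, or $\infty$. Then $|S|\le3\delta$. Put
$$H=\max\deg z_{ijl},\qquad M=\max\deg y_{ijl},\qquad N=\max(H,M).$$
The quotient $y_{ijl}/y_{ijm}$ is a cross-ratio of the $a_i$, so it has
degree $\delta$, and its $q$-th power is $z_{ijl}/z_{ijm}$. The degree
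of $y_{ijl}$ depends only on the set $\{i,j,l\}$, and any two such sets
have two elements in common. Hence
\begin{equation}\label{eq:delta}
\deg y\ge M-\delta\qquad\text{and}\qquad 4\delta\le 8H/q<N/40.
\end{equation}

Let $P\notin S$. An element of $\mathrm{PGL}_2(K)$ carries the $A_i$ to
$0,1,\infty,\lambda^q$, and these have distinct reductions at $P$. Let
$\alpha_i$ be the intersection multiplicity at $P$ of the images of $z$
and $A_i$. Define $\beta_i$ in the same way, with $\infty$ and $a_i$ in
place of $z$ and $A_i$. At most one $\alpha_i$ and at most one $\beta_i$
are non-zero, and
$$\ord_Pz_{ijl}=\alpha_i-\alpha_j,\qquad
\ord_Py_{ijl}=\beta_i-\beta_j.$$
By \eqref{eq:factor}, $\alpha_i+q\beta_i$ is independent of $i$ modulo
$d$, and it is zero for some $i$. So the sums $\alpha(P)=\sum\alpha_i$
and $\beta(P)=\sum\beta_i$ satisfy
\begin{equation}\label{eq:local}
\alpha(P)+q\beta(P)\equiv0\pmod d.
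\end{equation}

Let $T$ be the set of $P\notin S$ with $\alpha(P)+\beta(P)>0$. Counting
zeros of the cross-ratios gives
\begin{equation}\label{eq:mass}
\sum_{P\in T}\alpha(P)\le4H\qquad\text{and}\qquad
\sum_{P\in T}\beta(P)\le4M.
\end{equation}
Let $T'\subset T$ be the set where $p\nmid\beta(P)$. Applying
Lemma~\ref{lemma:abc} to the $z_{ijl}$ gives $|T|>H-3\delta$, and
applying it to $y$ gives $|T'|>M-4\delta$. By \eqref{eq:delta},
$$|T|>39N/40\qquad\text{and}\qquad|T'|>M-N/40.$$
Comparing with \eqref{eq:mass}, we find a point of $T$ whose pair
$(\alpha,\beta)$ has $\alpha+\beta\le8$. Both entries are positive by
\eqref{eq:local}.

It remains to arrange that $p\nmid b$. At most $8N/17$ points of $T$
have $\alpha(P)+\beta(P)\ge17$, so more than $N/2$ have
$\alpha(P)+\beta(P)\le16$. By \eqref{eq:local} these all have
$\beta(P)\ge1$. Hence $M\ge N/8$, and so $|T'|>N/10$. Using
\eqref{eq:mass} again, we find a point of $T'$ whose pair
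$(\alpha',\beta')$ has $\alpha'+\beta'<80$.

The integer $\alpha\beta'-\alpha'\beta$ is divisible by $d$ and has
absolute value less than $640$, so it is zero. Since $p\nmid\beta'$,
the largest power of $p$ which divides $\beta$ also divides $\alpha$.
Dividing $(\alpha,\beta)$ by this power gives the required pair $(a,b)$.
\end{proof}

\section{From curves to parametrizations}\label{s:param}
A solution of order $q$ defines a curve in the plane $\sum u_i=0$ which
has contact of order at least $q$ with each of its tangent lines. We use
this to bound inseparable degrees from below.

\begin{prop}\label{prop:param}
If $X_d$ is unirational, then there is a reduced solution of order at
most $p^{e(d)}$.
\end{prop}

\begin{proof}
Choose a parametrization $k(X_d)\subset L=k(t_1,t_2)$ of inseparable
degree $p^e$, where $e=e(d)$. Put $u_i=(x_i/x_0)^d\in L$. The extension
$k(X_d)/k(u_1,u_2)$ is separable, so the map
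$$g=(u_1,u_2):\A^2\dashrightarrow\A^2$$
also has inseparable degree $p^e$.

The differential of $g$ is not identically zero. Otherwise $k(X_d)$
would lie in $k(t_1^p,t_2^p)$, contrary to the minimality of $e$. Nor
does it have generic rank $2$. In that case the parametrization would be
separable, and a non-zero regular $2$-form on $X_d$ would pull back to
one on a smooth projective rational surface. So the generic rank is $1$.

Choose a general point $P\in\A^2(k)$. Then the $x_i/x_0$ are regular at
$P$, the differential of $g$ has rank $1$ at $P$, and the fiber of $g$
through $P$ has length $p^e$ at $P$. The $k$-span of $u_1-u_1(P)$ and
$u_2-u_2(P)$ has a basis $v_1,v_2$ in which $v_1$ has multiplicity $1$
at $P$ and $v_2$ has some multiplicity $m\ge2$. We have
$$m\le\dim_k\mathcal O_{\A^2,P}/(v_1,v_2)=p^e.$$

Now restrict to a line through $P$ which does not lie in the tangent
cone of $v_1v_2$, and identify its function field with $K$. The
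functions $1,v_1,v_2$ vanish at $P$ to orders $0,1,m$. They are
therefore linearly independent over $k$, and $v_1\notin K^p$. So we have
a reduced solution. Let $q$ be its order.

There is a non-trivial relation $c_0+c_1v_1+c_2v_2=0$ with $c_i\in K^q$.
We may scale it so that the $c_i$ are regular at $P$ and do not all
vanish there. Each $c_i-c_i(P)$ vanishes to order at least $q$, and
hence so does
$$c_0(P)+c_1(P)v_1+c_2(P)v_2.$$
But this function vanishes to order $0$, $1$, or $m$. Thus
$q\le m\le p^e$.
\end{proof}

\section{The least inseparable degree}\label{s:main}
\subsection{Generic degrees}
Let $\mathcal D$ be the set of $d>1$ which are prime to $6p$ and divide
$p^\nu+1$ for some $\nu\ge1$. These are the $d\ge4$ prime to $6p$ for
which $X_d$ is unirational. Let $R$ be the finite set of pairs $(a,b)$
of positive integers such that $a+b\le8$ and $a/b\notin p^\Z$. We say
that $d\in\mathcal D$ is \emph{generic} if it divides no number $a+bp^n$
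with $(a,b)\in R$ and $n\ge0$.

\begin{thm}\label{thm:main}
Let $d\in\mathcal D$ be generic, with $d\ge1280$. Then:
\begin{enumerate}
\item $e(d)=\nu(d)$, and $p^{\nu(d)}\le\udeg(X_d)\le p^{4\nu(d)}$.
\item Every rational curve on $X_d$ other than a line has degree at
  least $p^{\nu(d)}/d$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $q=p^n$ be the order of a reduced solution, so that $q>320$. We
claim that $n\ge\nu(d)$. This is clear if $q\equiv1\pmod d$. Otherwise,
take $a$ and $b$ as in Proposition~\ref{prop:cong}. Since $d$ is generic
and $p\nmid b$, we have $a=bp^i$ with $i\ge0$. Then $b\le4$, so $b$ is
invertible modulo $d$, and $p^i\le7<q$. Hence $p^{n-i}\equiv-1\pmod d$
with $n-i>0$, which proves the claim.

Part (1) follows from the claim, Proposition~\ref{prop:param}, and
Lemma~\ref{lemma:Shioda}.

For part (2), a birational parametrization of the curve gives a point
$x\in X_d(K)$ which is not defined over $K^p$. Suppose that the $u_i$
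span a $k$-vector space of dimension at most $2$. If three of them were
non-zero and pairwise non-proportional, we would get a non-constant map
from $\P^1$ to the Fermat curve of degree $d$, which is impossible. So
the non-zero $x_i$ fall into at most two proportionality classes, and
the curve is a line. For any other curve, $x$ is a reduced solution. Its
degree is $\Delta/d$, which is at least $p^{\nu(d)}/d$ by
\eqref{eq:q-Delta} and the claim.
\end{proof}

Next we exhibit generic degrees for which $\nu(d)$ is proportional to
$d$.

\begin{cor}\label{cor:exp}
Let $d_0=(p^{11}+1)/(p+1)$ and let $d=d_0^j$ with $j\ge2$. Then $X_d$ is
unirational, $e(d)=\nu(d)\ge d/p^{22}$, and
$$p^{d/p^{22}}\le\udeg(X_d)\le p^{2d}.$$
\end{cor}

\begin{proof}
The integer $d_0=p^{10}-p^9+\dots+1$ is prime to $6p$ and is at least
$683$. Since $-p^{11}\equiv1\pmod{d_0}$, the class of $-p^{11}$ modulo
$d$ has odd order. Thus $d\in\mathcal D$.

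Suppose that $d_0$ divides $a+bp^n$, where $a,b\ge1$ and $a+b\le8$. We
have $p^n\equiv\pm p^{\pm i}\pmod{d_0}$ for some $0\le i\le5$. So $d_0$
divides one of $a\pm bp^i$ and $ap^i\pm b$. These have absolute value at
most $8p^5<\frac23p^{10}<d_0$, so that number is zero and $a/b\in p^\Z$.
Hence $d$ is generic.

For each prime $\ell$ dividing $d_0$ and each $\nu\ge1$ we have
$$\ord_\ell(p^{22\nu}-1)=\ord_\ell(p^{22}-1)+\ord_\ell(\nu).$$
It follows that $d$ divides $(p^{22}-1)\nu(d)$. Therefore
$d/p^{22}\le\nu(d)\le d/2$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{prop}\label{prop:density}
The proportion of the $d\le x$ in $\mathcal D$ which are generic tends
to $1$ as $x\to\infty$.
\end{prop}

\begin{proof}
For a set of primes $\mathcal P$, let $\mathcal N(\mathcal P)$ be the
set of integers $>1$ with all prime factors in $\mathcal P$. Suppose
$\mathcal P$ has natural density $\delta>0$. By Wirsing's theorem
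\cite{Wir61}, $\mathcal N(\mathcal P)$ then has
$x(\log x)^{\delta-1+o(1)}$ elements up to $x$.

For $s\ge1$, let $\mathcal P_s$ be the set of primes $r\nmid6p$ such
that the order of $p$ modulo $r$ is exactly divisible by $2^s$. Then
$\mathcal D=\bigcup_s\mathcal N(\mathcal P_s)$, and each $\mathcal P_s$
has a natural density $\delta_s$; see \cite{Mor97}. Apart from finitely
many primes, $\mathcal P_1$ and $\mathcal P_2$ contain respectively
$$\mathcal C_1=\{r\equiv3\bmod4,\ (\tfrac pr)=-1\}\quad\text{and}\quad
\mathcal C_2=\{r\equiv5\bmod8,\ (\tfrac pr)=-1\}.$$
Both sets have positive density, and $\mathcal C_1$ has density $1/4$.
For $s\ge3$, $\mathcal P_s$ is contained in
$\mathcal C_3=\{r\equiv1\bmod8\}$, which also has density $1/4$. Put
$\delta=\max(\delta_1,\delta_2)\ge1/4$. Then $\mathcal D$ has at least
$x(\log x)^{\delta-1+o(1)}$ elements up to $x$.

Fix $(a,b)\in R$ and a prime $\ell>7$ different from $p$. Let
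$\mathcal Q$ be the set of primes $r\equiv1\pmod\ell$ modulo which $p$
is an $\ell$-th power and $a/b$ is not. No prime in $\mathcal Q$ divides
any $a+bp^n$. The numbers $p$ and $a/b$ are independent in
$\Q^\times/\Q^{\times\ell}$. Hence
$\Q(\zeta_\ell,p^{1/\ell},(a/b)^{1/\ell})$ has degree $\ell^2(\ell-1)$,
and it is linearly disjoint from $\Q(\zeta_8,\sqrt p)$. By the
Chebotarev density theorem, $\mathcal Q$ has relative density
$1/\ell^2$ in each $\mathcal C_i$.

If $d\in\mathcal D$ divides some $a+bp^n$, then $d$ lies in
$\mathcal N(\mathcal P)$, where $\mathcal P$ is one of
$$\mathcal P_1\setminus(\mathcal Q\cap\mathcal C_1),\qquad
\mathcal P_2\setminus(\mathcal Q\cap\mathcal C_2),\qquad
\mathcal C_3\setminus\mathcal Q.$$
Each of these has positive density strictly less than $\delta$. So such
$d$ have relative density zero in $\mathcal D$. Since $R$ is finite, the
proposition follows.
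\end{proof}

\section{The exponent of the Brauer group}\label{s:Br}
We turn to a constraint which holds for every unirational $X_d$. It
rests on the crystalline description of the Brauer group of a product of
curves, due to Dummigan \cite{Dum99} and Ulmer \cite{Ulm14}. The
reduction to a circular system of semi-linear equations, and the notion
of the height of an orbit, are taken from \cite{Ulm14} and
\cite[\S8]{Ulm19}. In this section and the next, $X_d$ is assumed to be
unirational.

\subsection{The height}
Write $\langle x\rangle$ for the fractional part of $x$. Let $\Xi$ be
the set of $\chi=(\chi_0,\dots,\chi_3)\in(\Z/d\Z)^4$ with all
$\chi_j\ne0$ and $\sum\chi_j=0$. For $\chi\in\Xi$, put
$$w(\chi)=\sum_j\langle\chi_j/d\rangle-2\in\{-1,0,1\}.$$
We have $w(-\chi)=-w(\chi)$, and $-1$ is a power of $p$ modulo $d$. So
$w$ sums to zero over each orbit of multiplication by $p$. We may
therefore define
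$$\hgt(d)=\max_{\chi\in\Xi,\ m\ge0}\
\Bigl|\sum_{i=0}^{m-1}w(p^i\chi)\Bigr|.$$
Since $w(1,1,1,-3)=-1$, we have $\hgt(d)\ge1$.

\begin{thm}\label{thm:Br}
The group $\Br(X_d)[p^\infty]$ has exponent exactly $p^{\hgt(d)}$.
\end{thm}

Before the proof, we state the results it uses.

\subsection{Cohomology of the Fermat curve}\label{ss:cohom}
Let $C$ be the Fermat curve of degree $d$, with $\mu_d$ acting on the
last coordinate. By \cite{SK79}, $X_d$ is birational to the quotient of
$C\times C$ by the diagonal action of $\mu_d$. Let $W=W(k)$, with
Frobenius $\sigma$, and let $\mathcal H=H^1_{crys}(C/W)$. We write
$\End$ for $W$-linear endomorphisms which commute with $F$, $V$, and
$\mu_d$. Then
\begin{equation}\label{eq:Br}
\Br(X_d)[p^n]\cong
\frac{\End(\mathcal H/p^n)}{\End(\mathcal H)/p^n}.
\end{equation}
Over each sufficiently large finite field, this canonical isomorphism is
given by \cite[\S6]{Ulm19}, with proofs in \cite[\S\S4, 10]{Ulm14}. We
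obtain \eqref{eq:Br} by taking the direct limit. To see that the
denominator is the limit of the denominators, note that $C$ is a
quotient of a Hermitian curve. The Frobenius of some finite field
therefore acts on the cohomology of $C$ as a power of $p$, and every
element of $\End(\mathcal H)$ is defined over that field.

By \cite[\S6]{Dum95} and \cite[\S7]{Ulm19}, $\mathcal H$ has a basis
$e_a$ indexed by the triples $a=(a_0,a_1,a_2)$ of non-zero elements of
$\Z/d\Z$ with sum zero. An element $\zeta\in\mu_d$ acts on $e_a$ by
$\zeta^{a_2}$, and
$$Fe_a=c_ae_{pa}\qquad\text{with}\qquad
\ord_p(c_a)=2-\sum_j\langle a_j/d\rangle\in\{0,1\}.$$

\begin{proof}[Proof of Theorem~\ref{thm:Br}]
Fix $n\ge\hgt(d)$. A linear map $e_b\mapsto\sum_a\alpha_{a,b}e_a$
commutes with $\mu_d$ if and only if $\alpha_{a,b}=0$ whenever
$a_2\ne b_2$. To a pair with $a_2=b_2$ we attach
$\chi=(b_0,b_1,-a_0,-a_1)\in\Xi$. Then $\ord_p(c_a/c_b)=w(\chi)$. Every
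$\chi$ with $\chi_0+\chi_1\ne0$ arises exactly once. The remaining
$\chi$ have $w=0$ along their whole orbit, so they do not affect
$\hgt(d)$.

The map commutes with $F$ and $V$ if and only if
$$c_a\sigma(\alpha_{a,b})=c_b\alpha_{pa,pb}\qquad\text{and}\qquad
(p/c_b)\sigma(\alpha_{a,b})=(p/c_a)\alpha_{pa,pb}.$$
So the right side of \eqref{eq:Br} is a direct sum over orbits.

Fix an orbit of length $m$ with base point $\chi$. Put $w_i=w(p^i\chi)$
and $s_i=w_0+\dots+w_{i-1}$, so that $s_0=s_m=0$. Choose the base point
so that all $s_i\ge0$, and let $h=\max s_i$. The largest $h$ among all
orbits is $\hgt(d)$. It thus suffices to show that the summand attached
to our orbit has exponent $p^h$.

Write $\alpha_i$ for the coefficient indexed by $p^i\chi$. The equations
above become $\alpha_m=\alpha_0$ and
\begin{equation}\label{eq:system}
\begin{cases}
\alpha_{i+1}=p^{w_i}\gamma_i\sigma(\alpha_i)&\text{if }w_i\ge0,\\
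p\,\alpha_{i+1}=\gamma_i\sigma(\alpha_i)&\text{if }w_i=-1,
\end{cases}
\end{equation}
for certain units $\gamma_i$. Our summand is the group of solutions in
$W/p^n$ modulo those which lift to solutions in $W$.

Put $g_0=1$ and $g_{i+1}=\gamma_i\sigma(g_i)$. The solutions in $W$ are
the sequences $p^{s_i}g_i\sigma^i(\beta)$, where
\begin{equation}\label{eq:Lang}
\beta=g_m\sigma^m(\beta).
\end{equation}
Since $k$ is algebraically closed, \eqref{eq:Lang} has a solution which
is a unit. Hence it has only finitely many solutions modulo any power of
$p$, and they all lift to $W$.

Let $(\alpha_i)$ be a solution in $W/p^n$. Induction on $i$ using
\eqref{eq:system} gives
$$p^{h-s_i}\alpha_i=p^hg_i\sigma^i(\alpha_0)\qquad(0\le i\le m).$$
Taking $i=m$, we see that $\alpha_0$ satisfies \eqref{eq:Lang} modulo
$p^{n-h}$. Lift it to a solution $\beta\in W$. Then
$p^h\alpha_i=p^h\cdot p^{s_i}g_i\sigma^i(\beta)$ for all $i$, so
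$(p^h\alpha_i)$ lifts. Thus the summand is killed by $p^h$.

Now suppose that $h\ge1$, and choose $0<j<m$ with $s_j=h$. Given
$y\in W$, define $\tilde y$ by $g_m\sigma^m(\tilde y)=y$, and set
$$\alpha_i=\begin{cases}
p^{n-h+s_i}g_i\sigma^i(y)&\text{for }0\le i\le j,\\
p^{n-h+s_i}g_i\sigma^i(\tilde y)&\text{for }j\le i\le m.
\end{cases}$$
Both formulas give $\alpha_j=0$ in $W/p^n$, and $\alpha_m=\alpha_0$. So
this is a solution. If $(p^{h-1}\alpha_i)$ lifts, then $p^{n-1}y$
satisfies \eqref{eq:Lang} modulo $p^n$. This holds for only finitely
many classes of $y$ modulo $p$. As $k$ is infinite, the summand is not
killed by $p^{h-1}$.
\end{proof}

\begin{cor}\label{cor:div}
The degree of every parametrization of $X_d$ is divisible by
$p^{\hgt(d)}$.
\end{cor}

\begin{proof}
Resolve the parametrization to a morphism $Y\to X_d$, where $Y$ is a
smooth projective rational surface. Since $\Br(Y)=0$, every class in
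$\Br(X_d)\subset\Br(k(X_d))$ is split by $k(Y)$. Its order therefore
divides $[k(Y):k(X_d)]$.
\end{proof}

\section{Estimating the height}\label{s:ht}
\subsection{Character sums}
For $x\notin\Z$, let $\saw{x}=\langle x\rangle-\frac12$, so that
$w(\chi)=\sum_j\saw{\chi_j/d}$. For a Dirichlet character $\psi$ modulo
$f>1$, put
$$B_\psi=\sum_{x\in(\Z/f\Z)^\times}\psi(x)\saw{x/f}.$$
We use three standard facts, for which see \cite[Chs.~9, 11]{MV07}.
First, $B_\psi=0$ if $\psi$ is trivial, and otherwise
$B_\psi\ll\sqrt f\log f$ by the P\'olya-Vinogradov inequality and
partial summation. Second, if $\psi$ is odd and primitive, then
$|B_\psi|=\sqrt f\,|L(1,\psi)|/\pi$. Third, if $\psi$ is not real, then
$|L(1,\psi)|\gg1/\log f$.

\begin{prop}\label{prop:ht}
We have
$$\hgt(d)\ll\sqrt d\,(\log d)^2.$$
Suppose further that $d$ is prime, or that $d=d_0^j$ as in
Corollary~\ref{cor:exp} with $j$ sufficiently large. Then
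$$\hgt(d)\gg\frac{\nu(d)}{\sqrt d\,\log d}.$$
The implied constants are absolute.
\end{prop}

\begin{proof}
For the upper bound it suffices to estimate $\sum_{i<m}\saw{ap^i/f}$,
where $f>1$ divides $d$ and $a$ is a unit modulo $f$. Let $n$ be the
order of $p$ modulo $f$. The sum over a full period vanishes, so we may
assume that $m\le n$. By Fourier inversion on $(\Z/f\Z)^\times$, the sum
has absolute value at most
$$\max_\psi|B_\psi|\cdot\frac1n\sum_{\zeta^n=1}
\Bigl|\sum_{i<m}\zeta^i\Bigr|\ll\sqrt f\,\log f\,\log(2n).$$

For the lower bound, put $\nu=\nu(d)$. Since $\hgt(d)\ge1$, we may
assume that $\nu\ge2$. Choose a character $\psi$ modulo $d$ with
$\psi(p)=\zeta:=\exp(\pi\sqrt{-1}/\nu)$. It is odd, it is not real, and
it is injective on the subgroup generated by $p$.

We check that $\psi$ is primitive. This is clear if $d$ is prime. If
$d=d_0^j$, the classes congruent to $1$ modulo $d_0$ form a cyclic group
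containing $p^{22}$. For large $j$, the order of $p^{22}$ is divisible
by every prime $\ell$ dividing $d_0$. The subgroup generated by $p$ then
contains the kernel of reduction modulo $d/\ell$, so $\psi$ is
non-trivial on each such kernel.

In both cases $3\nmid d$. For $x\in(\Z/d\Z)^\times$, let
$\chi_x=(x,x,x,-3x)$. Then $w(\chi_x)=3\saw{x/d}-\saw{3x/d}$, so
$$\Bigl|\sum_x\psi(x)w(\chi_x)\Bigr|
=\bigl|3-\overline\psi(3)\bigr|\,|B_\psi|\gg\frac{\sqrt d}{\log d}.$$
Now split the sum into cosets of the subgroup generated by $p$. There
are at most $d/2\nu$ of them. For the coset of $x$, put
$s_i=\sum_{l<i}w(p^l\chi_x)$. Then $s_0=s_{2\nu}=0$, and the
contribution of the coset has absolute value
$$\Bigl|\sum_{i=0}^{2\nu-1}\zeta^i(s_{i+1}-s_i)\Bigr|
=|\zeta^{-1}-1|\,\Bigl|\sum_{i=0}^{2\nu-1}\zeta^is_i\Bigr|
\le2\pi\hgt(d).$$
Hence $\hgt(d)\,d/\nu\gg\sqrt d/\log d$.
\end{proof}

\begin{rem}
If $d$ is prime and $p$ is a primitive root modulo $d$, then $d$ is not
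generic. Corollary~\ref{cor:div} and Proposition~\ref{prop:ht} still
give $\udeg(X_d)\ge p^{c\sqrt d/\log d}$ for an absolute constant $c>0$.
For $d=d_0^j$ both methods apply, and we have $\hgt(d)=d^{1/2+o(1)}$
while $e(d)\ge d/p^{22}$. So the degree of unirationality can be far
larger than the exponent of the Brauer group requires.
\end{rem}

\end{document}
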